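\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

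\title{Sandpile groups of random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting distribution of the Sylow subgroups of the sandpile group of a dense random geometric graph on the unit sphere of $\R^d$. For every $d \geq 4$, fixed or growing with the number $n$ of vertices, the limit is the law found by Wood for Erd\H{o}s--R\'enyi graphs. Earlier results give this only when $d/n^3 \to \infty$, where the two models agree in total variation. Our range of dimensions is sharp: for $d = 2$ and $d = 3$ the law fails at every prime. The main tool is a superexponential bound for character sums built from random spherical caps.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a graph on $n$ vertices with adjacency matrix $A$. Its Laplacian $L$ acts by $(Lv)_i = \sum_j A_{ij}(v_i - v_j)$, and its \emph{sandpile group} is
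\[ S(\Gamma) := \Big\{ x \in \Z^n : \sum_i x_i = 0 \Big\} \Big/ L\Z^n. \]
If $\Gamma$ is connected, this group is finite and its order is the number of spanning trees. For a finite set $P$ of primes, write $S(\Gamma)_P := S(\Gamma) \otimes \prod_{\ell \in P} \Z_\ell$. For connected $\Gamma$, this is the product of the Sylow $\ell$-subgroups over $\ell \in P$.

Clancy, Leake, and Payne \cite{CLP} and Clancy, Kaplan, Leake, Payne, and Wood \cite{CKLPW} proposed a law of Cohen--Lenstra type for the sandpile group of a random graph. To a finite abelian group $G$ whose order has all its prime factors in $P$, it assigns the probability
\begin{equation} \label{eq:law}
\mu_P(G) := \frac{\#\{\text{perfect symmetric pairings } G \times G \to \R/\Z\}}{|G| \, |\Aut(G)|} \prod_{\ell \in P} \prod_{k \geq 0} (1 - \ell^{-2k-1}).
\end{equation}
Wood confirmed the prediction for graphs with independent edges.

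\begin{theorem}[Corollary 9.1, \cite{Wood}] \label{thm:Wood}
Fix $p \in (0,1)$, and let $\Gamma$ be the Erd\H{o}s--R\'enyi graph $\GG(n,p)$. Then $\Prob(S(\Gamma)_P \cong G) \to \mu_P(G)$ for all $P$ and $G$ as above.
\end{theorem}

A basic question in this subject is how much independence such a law requires; see the survey \cite{WoodICM} for background. We answer it here for the standard model in which the edges are determined by geometry.

\begin{definition}[Random geometric graph]
Let $d \geq 2$ and $p \in (0,1)$. Let $X_1, \ldots, X_n$ be independent uniform points on the unit sphere of $\R^d$, and define $\tau \in (-1,1)$ by $\Prob(\ip{X_1}{X_2} \geq \tau) = p$. The graph $\GG(n,d,p)$ joins distinct vertices $i$ and $j$ when $\ip{X_i}{X_j} \geq \tau$.
\end{definition}

In very high dimension the geometry cannot be detected, as shown by Bubeck, Ding, Eldan, and R\'acz.

\begin{theorem}[Theorem 1, \cite{BDER}] \label{thm:BDER}
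Fix $p \in (0,1)$. The total variation distance between $\GG(n,d,p)$ and $\GG(n,p)$ tends to $0$ if $d/n^3 \to \infty$, and to $1$ if $d/n^3 \to 0$.
\end{theorem}

Thus Theorem \ref{thm:Wood} transfers to $\GG(n,d,p)$ when $d/n^3 \to \infty$, while the comparison gives nothing when $d/n^3 \to 0$. For fixed $d$ the two models are very far apart. By Warren's bound on sign patterns \cite{Warren}, $\GG(n,d,p)$ takes only $n^{O(n)}$ values, so it carries $O(\log n)$ random bits per vertex. We show that \eqref{eq:law} nevertheless holds for all $d \geq 4$, and for no smaller $d$.

Wood's theorem has been extended in several directions. M\'esz\'aros \cite{Mes} treated random regular graphs, which is the closest earlier result for a graph with dependent edges. Hodges \cite{Hodges} included the canonical pairing, Nguyen and Wood \cite{NW} obtained statistics involving all primes at once, and Shen \cite{Shen} proved quantitative universality for matrices with symmetries. Other patterns of dependence or of forced zeros are studied in \cite{Gor, MesBlock}. The spectra of random geometric graphs have also received attention; see, for instance, \cite{AABR, CZ}. In particular, Nyberg, Gross, and Bassler \cite{NGB} and Dettmann and Knight \cite{DK} studied the integer eigenvalues produced by vertices with equal neighborhoods. Such vertices are the source of our negative result in low dimension. We know of no earlier limit theorem for the sandpile group of $\GG(n,d,p)$ with $d = O(n^3)$.

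\section{Main results} \label{sec:main}

The edge density $p \in (0,1)$ is fixed throughout.

\subsection{Results for dimensions $d \geq 4$}

Our main theorem places no restriction on the growth of the dimension.

\begin{theorem} \label{thm:main}
Let $d = d(n) \geq 4$ be arbitrary, and let $\Gamma = \GG(n,d,p)$. Let $P$ be a finite set of primes, and let $G$ be a finite abelian group whose order has all its prime factors in $P$. Then
\[ \lim_{n \to \infty} \Prob\big( S(\Gamma)_P \cong G \big) = \mu_P(G). \]
\end{theorem}

Taking $G$ to be trivial gives a statement about spanning trees.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, the probability that no prime in $P$ divides the number of spanning trees of $\Gamma$ tends to $\prod_{\ell \in P} \prod_{k \geq 0} (1 - \ell^{-2k-1})$. In particular, this number is odd with probability tending to $0.4194\ldots$.
\end{corollary}

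\subsection{Results for dimensions $d = 2$ and $d = 3$}

On the circle and on the two-dimensional sphere, groups of large rank appear too often for \eqref{eq:law} to hold.

\begin{theorem} \label{thm:low}
Let $d \in \{2,3\}$, let $\Gamma = \GG(n,d,p)$, and let $\ell$ be a prime. There is a constant $c > 0$ such that, for every integer $r \geq 1$,
\[ \liminf_{n \to \infty} \Prob\big( \dim_{\F_\ell} (S(\Gamma) \otimes \F_\ell) \geq r \big) \geq (c/r)^r. \]
Consequently, the distribution of $S(\Gamma)_{\{\ell\}}$ does not converge to $\mu_{\{\ell\}}$.
\end{theorem}

\begin{remark}
We do not identify a limiting law for $d = 3$, and we do not treat densities $p$ that tend to zero.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:outline} reduces Theorem \ref{thm:main} to character sums and states the two estimates needed to evaluate them. These estimates are established in Section \ref{sec:technical}. Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:main} and \ref{thm:low}. Some elementary spherical geometry is deferred to Appendix \ref{sec:appendix}.

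\subsection{Notation}

Limits are taken as $n \to \infty$ unless stated otherwise. The letters $C, c$ denote positive constants that may vary between occurrences. In Section \ref{sec:technical} and Appendix \ref{sec:appendix} they depend only on $p$. We write $[n] = \{1, \ldots, n\}$ and $\mathrm{e}(x) = \exp(2\pi \sqrt{-1} x)$.

The unit sphere of $\R^d$ is $\Sph$, and $\sigma$ is its uniform probability measure. Norms and inner products of functions on $\Sph$ refer to $\sigma$. The angle between $x, y \in \Sph$ is $\angle(x,y)$. We set $K(x,y) := \mathbf{1}_{\{\ip{x}{y} \geq \tau\}}$, so that $A_{ij} = K(X_i, X_j)$ for $i \neq j$.

For abelian groups $S$ and $G$, the set of surjective homomorphisms from $S$ to $G$ is $\Sur(S,G)$. The group $\wedge^2 G$ is the quotient of $G \otimes G$ by the subgroup generated by the elements $g \otimes g$.

\section{Outline of the argument} \label{sec:outline}

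\subsection{Reduction of the distribution to conditional moments}

We use Wood's solution of the moment problem, in the following form.

\begin{theorem}[Theorems 1.2 and 8.3 and Corollary 9.1, \cite{Wood}] \label{thm:momentproblem}
Let $S_n$ be random finitely generated abelian groups such that $\E |\Sur(S_n, G)| \to |\wedge^2 G|$ for every finite abelian group $G$. Then $\Prob((S_n)_P \cong G) \to \mu_P(G)$ for all $P$ and $G$ as in Theorem \ref{thm:main}.
\end{theorem}

For fixed $d$, the hypothesis is false for $S(\Gamma)$. Indeed, with probability at least $c^n$ all the points lie in one small cap. Then $\Gamma$ is complete and $S(\Gamma) \cong (\Z/n\Z)^{n-2}$. So for a prime $\ell > 1/c$, the moment at $G = \Z/\ell\Z$ diverges along the multiples of $\ell$. We remove this effect by conditioning on the approximate positions of the points.

It suffices to prove Theorem \ref{thm:main} along subsequences. Except in the proof of Theorem \ref{thm:low}, we therefore assume that one of the following two cases holds.

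\smallskip
\emph{Fixed dimension: $d \geq 4$ is constant.} A \emph{partition} is a finite partition $\QQ$ of $\Sph$ into Borel cells, each with positive measure and null boundary. It is \emph{sufficiently fine} if all its cells have diameter below a suitable threshold. Let $\sigma_z$ be the uniform probability measure on $\{X \in \Sph : \ip{z}{X} = \tau\}$, and put $Tf(z) := \int f \, d\sigma_z$.

\smallskip
\emph{Growing dimension: $d \to \infty$.} The only partition we use is $\QQ = \{\Sph\}$, and it counts as sufficiently fine. We put $Tf := \int f \, d\sigma$.

\smallskip
In both cases $T$ is a compact self-adjoint Markov operator, and there is $\lambda < 1$, independent of $n$, such that
\begin{equation} \label{eq:gap}
\|Tf\|_2 \leq \lambda \|f\|_2 \quad \text{whenever } \textstyle\int f \, d\sigma = 0.
\end{equation}
In fixed dimension this follows from the Funk--Hecke and Laplace formulas \cite[Chapter 2]{AH}. They show that $T$ multiplies spherical harmonics of degree $k$ by $\E (\tau + \sqrt{-1}\sqrt{1 - \tau^2}\, \zeta)^k$, where $\zeta$ is a coordinate of a uniform unit vector in $\R^{d-1}$. These numbers have modulus less than $1$ for $k \geq 1$, and they tend to $0$.

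Given a partition, let $\Pi$ be the operator that averages a function over each cell. Let $Q_i$ be the cell containing $X_i$, and let $n_Q$ be the number of points in $Q$. We write $\E_*$ and $\Prob_*$ for expectation and probability conditional on $Q_1, \ldots, Q_n$. Under $\Prob_*$ the points are independent, and $X_i$ is uniform on $Q_i$.

We call $(Q_1, \ldots, Q_n)$ \emph{balanced} if $|n_Q/(n\sigma(Q)) - 1| \leq n^{-1/3}$ for every cell $Q$. By Chebyshev's inequality this has probability $1 - o(1)$. For $I \subset [n]$, define $\psi_I : \Sph \to [0,1]$ by
\[ \psi_I(x) := \frac{|\{i \in I : Q_i = Q\}|}{n_Q} \quad \text{for } x \in Q. \]

\subsection{Reduction of moments to character sums}

As in \cite{Wood}, we compute moments by Fourier inversion. It will be useful to treat a vector and its dual variable as a single object. Fix a finite abelian group $G$, let $\widehat{G} = \Hom(G, \R/\Z)$, and set
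\[ V := G \times \widehat{G}, \qquad q(v,w) := w(v), \qquad b\big((v,w),(v',w')\big) := w(v') + w'(v). \]
Then $b$ is a perfect symmetric pairing on $V$, and
\begin{equation} \label{eq:polar}
q(s - t) = q(s) + q(t) - b(s,t).
\end{equation}
A subgroup $H \leq V$ is \emph{Lagrangian} if $|H| = |G|$ and $q$ vanishes on $H$. Such a subgroup equals its orthogonal complement under $b$. These are standard notions; compare \cite{PR}. Let $\CC$ be the set of all cosets of Lagrangian subgroups. For $t \in V^n$, put
\[ \chi(t) := \mathrm{e}\Big( \sum_{i < j} A_{ij} \, q(t_i - t_j) \Big). \]

\begin{proposition}[Reduction of moments to character sums] \label{prop:fourier}
For every graph $\Gamma$ on $[n]$,
\[ |G| \cdot |\Hom(S(\Gamma), G)| = |G|^{-n} \sum_{t \in V^n} \chi(t). \]
Moreover, $|\CC| = |G| \sum_{G' \leq G} |\wedge^2 G'|$.
\end{proposition}

\begin{proof}
Since $\Z^n / L\Z^n \cong \Z \oplus S(\Gamma)$, the left side counts the vectors $v \in G^n$ with $Lv = 0$. For $w \in \widehat{G}^n$ we have $\sum_i w_i((Lv)_i) = \sum_{i<j} A_{ij} (w_i - w_j)(v_i - v_j)$. The first identity now follows from orthogonality of characters.

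Let $H$ be Lagrangian, with projection $G'$ to $G$. The group $H \cap \widehat{G}$ has order $|G|/|G'|$ and annihilates $G'$, so it is the whole annihilator of $G'$. Hence
\[ H = \{(v,w) : v \in G', \ w|_{G'} = \beta(v, \cdot)\} \]
for a unique bilinear map $\beta : G' \times G' \to \R/\Z$, and $\beta(v,v) = 0$ for all $v$. Conversely, every such pair $(G', \beta)$ defines a Lagrangian subgroup. There are $|\wedge^2 G'|$ choices of $\beta$, and each $H$ has $|G|$ cosets.
\end{proof}

The main term will come from those $t$ whose coordinates nearly all lie in one coset $F \in \CC$. For $\eps > 0$, let
\[ \NN_F := \{ t \in V^n : t_i \notin F \text{ for at most } \eps n \text{ indices } i \}. \]
For a finite abelian group $W$, let $Z(W, \eps)$ be the number of nonzero $u \in W^n$ such that $|\supp u| \leq \eps n$ and $(Au)_j = 0$ for every $j \notin \supp u$. Thus $Z(W,\eps)$ counts null vectors of tall submatrices of $A$.

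\begin{proposition}[Reduction of the main term to tall submatrices] \label{prop:near}
Let $F$ be a coset of a Lagrangian subgroup $H$. For every graph on $[n]$,
\[ \Big| |G|^{-n} \sum_{t \in \NN_F} \chi(t) - 1 \Big| \leq Z(V/H, \eps). \]
\end{proposition}

\begin{proof}
Since $\chi(t)$ depends only on differences of coordinates, we may take $F = H$. The vectors $t \in H^n$ contribute exactly $1$.

Now fix a nonempty set $I$ with $|I| \leq \eps n$, together with values $t_i \notin H$ for $i \in I$, and sum over $t_j \in H$ for $j \notin I$. By \eqref{eq:polar}, the variable $t_j$ enters $\chi(t)$ only through the factor $\mathrm{e}(-b(\sum_{i \in I} A_{ij} t_i, t_j))$. The sum therefore has modulus $|G|^{n - |I|}$ if $\sum_{i \in I} A_{ij} t_i \in H$ for every $j \notin I$, and it vanishes otherwise. This condition depends only on the image of $(t_i)_{i \in I}$ in $(V/H)^I$, and each image has $|G|^{|I|}$ preimages. Summing over $I$ and over the images gives the bound.
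\end{proof}

\subsection{Tall submatrices and oscillating products}

The geometry enters through two estimates. The first controls the error in Proposition \ref{prop:near}.

\begin{theorem} \label{thm:sparse}
Let $W$ be a finite abelian group. For all sufficiently small $\eps > 0$, depending only on $|W|$ and $p$, we have $\E Z(W, \eps) \to 0$.
\end{theorem}

The second estimate will be summed over $|V|^n$ vectors $t$. It is therefore essential that the rate $B$ can be as large as we please.

\begin{theorem} \label{thm:oscillation}
Let $\delta, B > 0$, and let $\omega \neq 1$ be a complex number of modulus one. For every sufficiently fine partition, all sufficiently large $n$, and every balanced $(Q_1, \ldots, Q_n)$, the following holds. Suppose that $I, J \subset [n]$ are disjoint and $\ip{\psi_J}{T\psi_I} \geq \delta$. Let $g_0$ be a deterministic Borel function on $\Sph$ of modulus one, and put
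\[ g(x) := g_0(x) \prod_{i \in I} \omega^{K(x, X_i)}. \]
Then
\[ \E_* \prod_{j \in J} \Big| \frac{1}{\sigma(Q_j)} \int_{Q_j} g \, d\sigma \Big| \leq e^{-Bn}. \]
\end{theorem}

\section{Proof of Theorems \ref{thm:sparse} and \ref{thm:oscillation}} \label{sec:technical}

Both proofs compare the values of a function at two nearby random points.

\subsection{Preliminaries}

\subsubsection{Probes}
Let $0 < \rho \leq 1/2$. Choose $z \in \Sph$ uniformly, and then choose independent uniform unit vectors $u, u'$ orthogonal to $z$. Put
\[ x = z \cos\rho + u \sin\rho, \qquad y = z \cos\rho + u' \sin\rho. \]
We call $\xi = (z,x,y)$ a \emph{probe} and denote its law by $\nu$. Each of $x$ and $y$ has law $\sigma$. For $X \in \Sph$, define
\[ \Delta_X(\xi) := K(x,X) - K(y,X), \qquad D_X := \{\xi : \Delta_X(\xi) \neq 0\}. \]
The next lemma is proved in Appendix \ref{sec:appendix}. Its constants do not depend on $d$.

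\begin{lemma} \label{lem:geometry}
Let $d \geq 4$ and $0 < \rho \leq 1/2$.
\begin{enumerate}
\item If $\angle(x,y) = \theta \leq 1$, then $c\theta \leq \sigma\{X : K(x,X) \neq K(y,X)\} \leq \theta/\pi$. The upper bound holds for all $d \geq 2$.
\item The number $\nu(D_X)$ does not depend on $X$, and it lies in $[c\rho, \rho]$.
\item If $X' \neq \pm X$, then $\nu(D_X \cap D_{X'}) \leq C\rho^2 / \sin\angle(X,X')$.
\item For every $X$, we have $\int (\sin\angle(X,X'))^{-5/2} \, d\sigma(X') \leq C$.
\end{enumerate}
\end{lemma}

\subsubsection{A smoothing operator}
For $|\omega| = 1$, define $R : L^2(\nu) \to L^2(\sigma)$ by
\[ R\Theta(X) := \frac{1}{\rho} \int \Theta \cdot \big( \omega^{\Delta_X} - 1 \big) \, d\nu. \]

\begin{lemma} \label{lem:smoothing}
Let $\eta > 0$. For every sufficiently fine partition and all large $n$, we have $\|R\Theta - \Pi R\Theta\|_2 \leq \eta$ for all $\rho \in (0,1/2]$ and all $\Theta$ with $|\Theta| \leq 1$.
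\end{lemma}

\begin{proof}
The kernel of $RR^*$ is bounded in modulus by $4\rho^{-2} \nu(D_X \cap D_{X'})$. By parts (3) and (4) of Lemma \ref{lem:geometry}, the Hilbert--Schmidt norm of $RR^*$ is at most $C$.

This operator commutes with rotations, so it acts as a scalar $\lambda_j \geq 0$ on the spherical harmonics of degree $j$. For $j \geq 1$ these form a space of dimension at least $\max(d,j)$. Hence $\lambda_j^2 \max(d,j) \leq C$. It follows that the component of $R\Theta$ in degrees greater than $k$ has norm at most $C \max(d,k)^{-1/4}$.

In growing dimension, take $k = 0$. In fixed dimension, choose $k$ so that the last bound is at most $\eta/2$. Since $|R\Theta| \leq 2$, the remaining component lies in a fixed bounded subset of a finite-dimensional space of continuous functions. On that subset, $\|f - \Pi f\|_2 \leq \eta/2$ once the partition is fine enough.
\end{proof}

\subsection{Sparse null vectors}

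\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Fix $w \in W^n$ with support of size $k$, where $1 \leq k \leq \eps n$. By symmetry we may take the support to be $[k]$. Put
\[ f(x) = \sum_{i \leq k} K(x,X_i) w_i, \qquad m = \sigma\{f \neq 0\}. \]
The probability that $(Aw)_j = 0$ for all $j > k$ equals $\E (1-m)^{n-k}$.

We use probes with $\rho = C_1 \log(n/k)/n$, where $C_1$ will be chosen below. Write $D_i = D_{X_i}$ and $a = \nu(D_i)$. Let $E_j$ be the set of probes that lie in exactly one of $D_1, \ldots, D_j$. For a probe in $E_k$, the difference $f(x) - f(y)$ equals some $\pm w_i \neq 0$. Therefore $2m \geq \nu(E_k)$.

Let $a_j = \nu(D_j \cap \bigcup_{i<j} D_i)$. Then $a_j \leq a$, and
\[ \nu(E_j) \geq \nu(E_{j-1}) + a - 2a_j. \]
Call $j$ \emph{bad} if $a_j > a/20$. If at most $0.45k$ indices are bad, then
\[ \nu(E_k) \geq (0.55 \cdot 0.9 - 0.45)ka = 0.045\,ka, \]
and so $m \geq ck\rho$. We choose $C_1$, depending only on $p$, so that this implies $(1-m)^{n-k} \leq (k/n)^{2k}$ whenever $k \leq n/2$.

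Condition on $X_1, \ldots, X_{j-1}$. By Lemma \ref{lem:geometry} and Minkowski's inequality, the $L^{5/2}$ norm of $a_j$ is at most $Ck\rho^2$. Thus $j$ is bad with conditional probability at most $(Ck\rho)^{5/2}$. If $\eps$ is small, then $Ck\rho < 1$, and the probability that more than $0.45k$ indices are bad is at most
\[ 2^k \Big( C C_1 \frac{k}{n} \log\frac{n}{k} \Big)^{9k/8} \leq \Big( \frac{k}{n} \Big)^{1.1k}. \]
Summing over $w$, we obtain
\[ \E Z(W,\eps) \leq \sum_{1 \leq k \leq \eps n} \binom{n}{k} |W|^k \cdot 2 \Big( \frac{k}{n} \Big)^{1.1k} \leq 2 \sum_{1 \leq k \leq \eps n} \Big( e|W| \Big( \frac{k}{n} \Big)^{0.1} \Big)^k. \]
If $e|W|\eps^{0.1} \leq 1/2$, this tends to zero by dominated convergence.
\end{proof}

\subsection{Correlation at nearby points}

We now work in the setting of Theorem \ref{thm:oscillation}. Let $h$ be the indicator function of $\{\Pi T\psi_I \geq \delta/2\}$, which is a union of cells. We use probes with $\rho = M/n$, where $M$ is a constant, and study
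\[ \Psi := \int h(z) g(x) \overline{g(y)} \, d\nu = \int \Phi \prod_{i \in I} \phi_i \, d\nu. \]
Here $\Phi = h(z) g_0(x) \overline{g_0(y)}$ and $\phi_i = \omega^{\Delta_{X_i}}$. We also set
\[ \alpha_i(\xi) := \E_* \phi_i(\xi), \qquad \pi_i(\xi) := \Prob_*(\xi \in D_{X_i}). \]
Let $\sigma_0$ be the smallest measure of a cell. Lemma \ref{lem:geometry}(1) gives
\begin{equation} \label{eq:pismall}
\pi_i \leq \rho/\sigma_0, \qquad |1 - \alpha_i| \leq 2\rho/\sigma_0.
\end{equation}
The next two lemmas hold uniformly in $I$, $J$, $g_0$, and the balanced sequence of cells. In the first, it matters that $M$ is chosen before the partition.

\begin{lemma}[Small mean] \label{lem:mean}
For every $\gamma > 0$ there is $M$ such that $|\E_* \Psi| \leq \gamma$ for every sufficiently fine partition and all large $n$.
\end{lemma}

\begin{proof}
If $\phi_i'$ is an independent copy of $\phi_i$, then
\[ |\alpha_i|^2 = 1 - \tfrac12 \E_* |\phi_i - \phi_i'|^2 \leq 1 - |\omega - 1|^2 \pi_i (1 - \pi_i). \]
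For large $n$ we have $\pi_i \leq 1/2$ by \eqref{eq:pismall}. Put $\Lambda = \sum_{i \in I} \pi_i$. Independence and balance give
\begin{equation} \label{eq:meanbound}
|\E_* \Psi| \leq \int h(z) e^{-|\omega - 1|^2 \Lambda/4} \, d\nu, \qquad \Lambda \geq \frac{M}{2\rho} \int \psi_I(X) |\Delta_X| \, d\sigma(X).
\end{equation}

In growing dimension, $\psi_I$ is a constant and is at least $\delta$. Lemma \ref{lem:geometry}(1) then gives $\Lambda \geq c\delta M |u - u'|$. Since $|u - u'| \to \sqrt{2}$ in probability, the lemma follows by taking $M$ large.

Now let $d$ be fixed, and fix $z, u, u'$. A uniform point of $\Sph$ can be written as $X = sz + \sqrt{1-s^2}\, v$. Here $v$ is a uniform unit vector orthogonal to $z$, and $s$ is independent of $v$, with a density $f_d$ that is continuous and positive at $\tau$. Put $X_v = \tau z + \sqrt{1 - \tau^2}\, v$, which has law $\sigma_z$.

For fixed $v$ and small $\rho$, the function $s \mapsto \ip{x}{X} - \tau$ is increasing near $\tau$ and vanishes at $s = \tau - \rho \ip{u}{X_v} + O(\rho^2)$. The same holds with $y, u'$ in place of $x, u$. Thus $\Delta_X \neq 0$ on an interval of values of $s$ that shrinks to $\tau$ and has length $\rho |\ip{u - u'}{X_v}| + O(\rho^2)$.

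For almost every $z$, the boundaries of the cells are $\sigma_z$-null, because $\int \sigma_z \, d\sigma(z) = \sigma$. For such $z$ and each cell $Q$, Fatou's lemma yields
\begin{equation} \label{eq:fatou}
\liminf_{\rho \to 0} \frac{1}{\rho} \int_Q |\Delta_X| \, d\sigma(X) \geq f_d(\tau) \int_Q |\ip{u - u'}{X}| \, d\sigma_z(X).
\end{equation}

Choose $\kappa > 0$, depending only on $d, p, \delta$, so that $\sigma_z\{X : |\ip{w}{X}| < \kappa\} \leq \delta/8$ for every unit vector $w$ orthogonal to $z$. Whenever $T\psi_I(z) \geq \delta/4$, we then have
\[ \int \psi_I(X) |\ip{u - u'}{X}| \, d\sigma_z(X) \geq \kappa\delta |u - u'|/8. \]
The function $\psi_I$ is a combination of finitely many cell indicators with coefficients in $[0,1]$. So \eqref{eq:meanbound} and \eqref{eq:fatou} show that, for these $z$,
\[ \Lambda \geq M f_d(\tau) \kappa\delta |u - u'|/16 - r_n(z,u,u'), \]
where $r_n \to 0$ almost everywhere and $r_n$ does not depend on $\psi_I$. By dominated convergence, these $z$ contribute at most $\gamma/2$ to the bound on $|\E_*\Psi|$ for large $n$, provided $M$ is large in terms of $d, p, \delta, \gamma, \omega$.

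The remaining $z$ with $h(z) = 1$ form a set of measure at most
\[ (4/\delta)^2 \|T\psi_I - \Pi T\psi_I\|_2^2. \]
Since $T$ is compact, this is at most $\gamma/2$ for every sufficiently fine partition.
\end{proof}

\begin{lemma}[Superexponential concentration] \label{lem:concentration}
Let $\gamma, M > 0$. For every sufficiently fine partition and all large $n$,
\[ \Prob_*\big( |\Psi - \E_* \Psi| > \gamma \big) \leq e^{-(B+1)n}. \]
\end{lemma}

\begin{proof}
Put $s = (B+2)M/\gamma$ and $\eta = e^{-8s}/36$. Take a partition for which Lemma \ref{lem:smoothing} holds with this $\eta$.

Let $m = |I|$, and let $i_1, \ldots, i_m$ be a uniformly random ordering of $I$, independent of the points. Let $\mathcal{F}_k$ be generated by the indices $i_l$ and points $X_{i_l}$ with $l \leq k$. Define
\[ \Theta_k := \Phi \prod_{l \leq k} \phi_{i_l} \prod_{l > k} \alpha_{i_l}, \qquad Y_k := \frac{1}{\rho} \Big| \int (\Theta_k - \Theta_{k-1}) \, d\nu \Big|. \]
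The function $\Theta_k$ is $\mathcal{F}_k$-measurable, since the second product depends only on the set of unused indices. Also $|\Psi - \E_* \Psi| \leq \rho \sum_{k=1}^m Y_k$.

Write $\Theta_k - \Theta_{k-1} = \Theta' \cdot (\phi_{i_k} - \alpha_{i_k})$, where $\Theta'$ is the product of the common factors. Then $|\Theta'| \leq 1$, and $|\Theta' - \Theta_{k-1}| \leq 2\rho/\sigma_0$ by \eqref{eq:pismall}. Lemma \ref{lem:geometry}(2) gives $\int |\phi_{i_k} - \alpha_{i_k}| \, d\nu \leq 4\rho$. Consequently
\[ Y_k \leq 4, \qquad Y_k \leq \big| R\Theta_{k-1} - \Pi R\Theta_{k-1} \big|(X_{i_k}) + 8\rho/\sigma_0. \]

Given $\mathcal{F}_{k-1}$, the index $i_k$ is uniform among $m - k + 1$ possibilities. Since $n_Q \leq 2n\sigma(Q)$, the point $X_{i_k}$ has density at most $2n/(m-k+1)$ with respect to $\sigma$. Lemma \ref{lem:smoothing} now gives
\[ \E_*[Y_k \mid \mathcal{F}_{k-1}] \leq \min\Big( 4, \frac{2n\eta}{m-k+1} \Big) + \frac{8\rho}{\sigma_0} \leq \sqrt{\frac{8n\eta}{m-k+1}} + \frac{8\rho}{\sigma_0} =: y_k. \]
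For large $n$ we have $\sum_k y_k \leq 6\sqrt{\eta}\, n$. By convexity $e^{sY_k} \leq 1 + e^{4s} Y_k$, so successive conditioning yields
\[ \E_* \exp\Big( s \sum_k Y_k \Big) \leq \exp\Big( e^{4s} \sum_k y_k \Big) \leq e^n. \]
By Markov's inequality, the probability in the lemma is at most $e^{n - s\gamma/\rho} = e^{-(B+1)n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oscillation}]
Choose $\gamma > 0$ with $6\sqrt{\gamma} \leq \delta/12$ and $\gamma^{\delta/16} \leq e^{-B-1}$. Take $M$ from Lemma \ref{lem:mean}, and then take a partition fine enough for both lemmas.

Let $U_\rho f(z)$ be the average of $f$ over the points at angle $\rho$ from $z$. Since $x$ and $y$ are independent given $z$, we have $\Psi = \int h |U_\rho g|^2 \, d\sigma$. The operator $U_\rho$ is self-adjoint, so for each cell $Q$,
\[ \Big| \int_Q (U_\rho g - g) \, d\sigma \Big| \leq \|U_\rho \mathbf{1}_Q - \mathbf{1}_Q\|_1. \]
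The right side tends to zero with $\rho$ in fixed dimension, and it equals zero in growing dimension. Jensen's inequality on each cell therefore gives $\int h |\Pi g|^2 \, d\sigma \leq \Psi + o(1)$, uniformly in $g$. By the two lemmas,
\begin{equation} \label{eq:L2}
\int h |\Pi g|^2 \, d\sigma \leq 3\gamma
\end{equation}
outside an event of conditional probability at most $e^{-(B+1)n}$.

We have $\delta \leq \ip{\psi_J}{\Pi T\psi_I} \leq \int h\psi_J \, d\sigma + \delta/2$. By balance, at least $\delta n/3$ indices $j \in J$ have $h = 1$ on $Q_j$. When \eqref{eq:L2} holds, at most $6\sqrt{\gamma}\, n \leq \delta n/12$ of them have $|\Pi g| > \gamma^{1/4}$ on $Q_j$. The product in the theorem is then at most $\gamma^{\delta n/16} \leq e^{-(B+1)n}$. It never exceeds $1$, so its expectation is at most $2e^{-(B+1)n} \leq e^{-Bn}$.
\end{proof}

\section{Proof of main results} \label{sec:proof}

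We sort the vectors $t \in V^n$ by their empirical distributions, as Huang \cite{Huang} and M\'esz\'aros \cite{Mes} do in their moment computations for regular graphs. Here the distribution may vary from cell to cell.

A \emph{profile} is a family $\psi = (\psi_s)_{s \in V}$ of nonnegative Borel functions on $\Sph$ that sum to $1$. Its entropy is
\[ \mathcal{H}(\psi) := -\int \sum_{s \in V} \psi_s \log \psi_s \, d\sigma. \]
We call $\psi$ \emph{$\delta$-oscillating} if $\ip{\psi_s}{T\psi_{s'}} \geq \delta$ for some $s, s'$ with $q(s - s') \neq 0$. Theorem \ref{thm:oscillation} will handle these profiles. The next lemma describes all the others.

\begin{lemma} \label{lem:rigidity}
Let $|G| > 1$ and $\eps > 0$. There is $\delta > 0$ with the following property. If $\psi$ is not $\delta$-oscillating and $\mathcal{H}(\psi) \geq \log|G| - \delta$, then $\int \sum_{s \notin F} \psi_s \, d\sigma \leq \eps/2$ for some $F \in \CC$.
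\end{lemma}

\begin{proof}
Call a pair of nonempty sets $F, F' \subset V$ \emph{compatible} if $q(s - s') = 0$ for all $s \in F$ and $s' \in F'$. By \eqref{eq:polar}, the subgroups generated by $F - F$ and $F' - F'$ are then orthogonal under $b$. Hence $|F||F'| \leq |V|$. Call a compatible pair \emph{extremal} if equality holds. We need two facts about extremal pairs.

First, if $(F,F')$ is extremal, then $F'$ is the largest set compatible with $F$, so it is determined by $F$. We denote it by $F^*$. The map $F \mapsto F^*$ is an involution on the sets that belong to an extremal pair.

Second, if $(F,F)$ is extremal, then $F \in \CC$. Indeed, the subgroup $H$ generated by $F - F$ is orthogonal to itself, so $|H| \leq |G| = |F|$. Thus $F$ is a coset of $H$, and $q$ vanishes on $F - F = H$.

Let $0 < \kappa < 1/|V|$ and $\delta = \kappa^3$. In the rest of this proof, $o(1)$ refers to $\kappa \to 0$ and is uniform in $\psi$. Put $F_x = \{s : \psi_s(x) \geq \kappa\}$, which is nonempty. Let $x$ have law $\sigma$, and let $y$ be obtained from $x$ by one step of $T$. Since $\psi$ is not $\delta$-oscillating, the pair $(F_x, F_y)$ is incompatible with probability at most $|V|^2 \delta/\kappa^2 = o(1)$.

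The entropy of $(\psi_s(x))_s$ is at most $\log|F_x| + o(1)$. The assumption on $\mathcal{H}(\psi)$ therefore gives
\[ \E \log \frac{|V|}{|F_x||F_y|} \leq o(1). \]
The logarithm is bounded, vanishes on extremal pairs, and is at least $1/|V|$ on all other compatible pairs. So $(F_x, F_y)$ is extremal with probability $1 - o(1)$.

Let $a_F = \sigma\{x : F_x = F\}$. Apply \eqref{eq:gap} to the centered indicators of these sets, and sum over all $F$ that belong to an extremal pair. Since $F \mapsto F^*$ is a bijection, the Cauchy--Schwarz inequality gives
\begin{align*}
1 - o(1) &\leq \sum_F \Big( a_F a_{F^*} + \lambda \sqrt{a_F(1 - a_F) a_{F^*}(1 - a_{F^*})} \Big) \\
&\leq \sum_F \big( a_F^2 + \lambda a_F(1 - a_F) \big) \leq \lambda + (1 - \lambda) \max_F a_F.
\end{align*}
Hence $a_F = 1 - o(1)$ for some $F$. For small $\kappa$, there is then positive probability that $F_x = F_y = F$ and that this pair is extremal. It follows that $F \in \CC$. Finally,
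\[ \int \sum_{s \notin F} \psi_s \, d\sigma \leq 1 - a_F + |V|\kappa = o(1). \qedhere \]
\end{proof}

\begin{proposition}[Conditional moments] \label{prop:moments}
Let $G$ be a finite abelian group. For every sufficiently fine partition, $\E_* |\Sur(S(\Gamma), G)| \to |\wedge^2 G|$ in probability.
\end{proposition}

\begin{proof}
The claim is trivial if $|G| = 1$, so assume $|G| > 1$. For any $S$ we have $|\Hom(S,G)| = \sum_{G' \leq G} |\Sur(S,G')|$. By Proposition \ref{prop:fourier} and induction on $|G|$, it suffices to show that
\begin{equation} \label{eq:goal}
|G|^{-n} \sum_{t \in V^n} \E_* \chi(t) \longrightarrow |\CC| \quad \text{in probability}.
\end{equation}

Distinct cosets $F, F' \in \CC$ share at most $|G|/2$ elements. Therefore
\[ |\NN_F \cap \NN_{F'}| \leq (|G|/2)^n \sum_{k \leq 2\eps n} \binom{n}{k} |V|^k. \]
Choose $\eps$ so small that this is $o(|G|^n)$ and that Theorem \ref{thm:sparse} applies to all groups of order $|G|$. Take $\delta$ from Lemma \ref{lem:rigidity}. Let the partition be fine enough for Theorem \ref{thm:oscillation}, with this $\delta$, with $B = \log|V|$, and with each of the finitely many values $\omega = \mathrm{e}(q(s)) \neq 1$. We may assume that the cells are balanced.

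For $t \in V^n$, let $I_s = \{i : t_i = s\}$. The profile of $t$ is $(\psi_{I_s})_{s \in V}$. We split the sum in \eqref{eq:goal} into three parts.

\smallskip
\emph{Vectors in $\bigcup_{F \in \CC} \NN_F$.} The overlaps between the sets $\NN_F$ contribute $o(1)$. By Theorem \ref{thm:sparse} and Markov's inequality, $\E_* Z(V/H, \eps) \to 0$ in probability for each Lagrangian $H$. Proposition \ref{prop:near} shows that this part tends to $|\CC|$ in probability.

\smallskip
\emph{Other vectors with a $\delta$-oscillating profile.} Choose $s, s'$ as in the definition, and put $J = I_s$ and $I = I_{s'}$. These sets are disjoint, because $q(s - s') \neq 0$. Edges inside $J$ do not affect $\chi(t)$, since $t$ is constant on $J$. Thus $\chi(t)$ is the product of a factor of modulus one that does not involve $(X_j)_{j \in J}$ and of $\prod_{j \in J} g(X_j)$, where
\[ g(x) = \mathrm{e}\Big( \sum_{i \notin J} K(x, X_i) \, q(s - t_i) \Big). \]
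Condition on the points with indices outside $I \cup J$. Then $g$ has the form required in Theorem \ref{thm:oscillation}, with $\omega = \mathrm{e}(q(s - s'))$. Integrating first over $(X_j)_{j \in J}$ and then over $(X_i)_{i \in I}$, we find $|\E_* \chi(t)| \leq |V|^{-n}$. This part is at most $|G|^{-n}$ in modulus.

\smallskip
\emph{All remaining vectors.} Such a vector lies in no $\NN_F$. Since $n_Q \leq 2n\sigma(Q)$, its profile satisfies $\int \sum_{s \notin F} \psi_s \, d\sigma > \eps/2$ for every $F \in \CC$. Lemma \ref{lem:rigidity} forces $\mathcal{H}(\psi) < \log|G| - \delta$.

There are at most $(n+1)^{|V||\QQ|}$ possible profiles. By the entropy bound for multinomial coefficients, applied in each cell, a profile $\psi$ arises from at most $\exp(n\mathcal{H}(\psi) + o(n))$ vectors. This part is therefore at most $e^{-\delta n + o(n)}$ in modulus, and \eqref{eq:goal} follows.
\end{proof}

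\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $k$, choose a partition $\QQ_k$ that is fine enough in Proposition \ref{prop:moments} for all groups of order at most $k$. Let $k(n) \to \infty$ sufficiently slowly, and use the partition $\QQ_{k(n)}$ for the graph on $n$ vertices. Then there are sets $\Omega_n$ of cell sequences, of probability $1 - o(1)$, on which
\[ \big| \E_* |\Sur(S(\Gamma), G')| - |\wedge^2 G'| \big| \leq 1/k(n) \quad \text{whenever } |G'| \leq k(n). \]

Choose any one sequence from each $\Omega_n$. The resulting conditional laws of $S(\Gamma)$ satisfy the hypothesis of Theorem \ref{thm:momentproblem}, so $\Prob_*(S(\Gamma)_P \cong G) \to \mu_P(G)$. As the choice was arbitrary, the convergence is uniform on $\Omega_n$. Averaging over the cells proves the theorem.
\end{proof}

It remains to treat the two lowest dimensions.

\begin{proof}[Proof of Theorem \ref{thm:low}]
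Call a pair of vertices $i,j$ \emph{close} if $\angle(X_i, X_j) \leq n^{-2/(d-1)}$. This has probability $\beta_n = (\beta + o(1))/n^2$, where $\beta > 0$ depends only on $d$. Let $N[i]$ denote the closed neighborhood of $i$. Call a close pair \emph{good} if $N[i] = N[j]$ and $\ell$ divides $|N[i]|$.

For a good pair, the standard basis vectors satisfy $L(e_i - e_j) = |N[i]|(e_i - e_j) \equiv 0 \pmod{\ell}$. If $n > 2r$, then $r$ disjoint good pairs and the constant vector give $r + 1$ independent null vectors of $L$ over $\F_\ell$. In that case $S(\Gamma) \otimes \F_\ell$ has dimension at least $r$. Let $Y$ count the sequences $(i_1, j_1, \ldots, i_r, j_r)$ of distinct vertices in which every pair $i_a, j_a$ is good. We apply the second moment method to $Y$.

Fix such a sequence of vertices, and condition on its $r$ pairs being close. The points $x_a = X_{i_a}$ remain independent and uniform. Almost surely $\ip{x_a}{x_{a'}} \neq \tau$ for all $a, a'$. Almost surely, too, the boundary of each cap $\{K(x_a, \cdot) = 1\}$ contains a point on none of the other boundaries. Fix $x_1, \ldots, x_r$ with these properties. The estimates in the next two paragraphs are uniform in the positions of the partners $X_{j_a}$.

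For large $n$, none of the $2r$ chosen vertices lies in exactly one of $N[i_a]$ and $N[j_a]$. By Lemma \ref{lem:geometry}(1), the set of $X$ with $K(X_{i_a}, X) \neq K(X_{j_a}, X)$ for some $a$ has measure at most $r/n$. Here we use $d \leq 3$. The other $n - 2r$ points all avoid this set with probability at least $e^{-r} - o(1)$.

Condition on this event as well. For the other points $X_k$, the vectors $(K(x_a, X_k))_{a \leq r} \in \F_\ell^r$ are independent and identically distributed. Their law converges to the law obtained from a uniform point. For each $a$, the limiting law gives positive mass to two vectors that differ only in coordinate $a$. Its nontrivial Fourier coefficients thus have modulus less than $1$, and $(|N[i_a]| \bmod \ell)_{a \leq r}$ is asymptotically uniform. Fatou's lemma now gives
\[ \liminf \E Y \geq \big( \beta/(e\ell) \big)^r. \]

To bound $\E Y^2$, we retain only the requirement that the pairs be close. The pairs of two sequences together form a graph. By considering a spanning tree, we see that a component with $v$ vertices contributes a factor of at most $n^v \beta_n^{v-1}$. This tends to zero if $v \geq 3$. In the limit, then, any two pairs are equal or disjoint, and
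\[ \limsup \E Y^2 \leq \sum_{k=0}^r \binom{r}{k}^2 k! \, 2^k \beta^{2r-k} \leq (Cr)^r. \]
The inequality $\Prob(Y > 0) \geq (\E Y)^2/\E Y^2$ gives the stated lower bound.

Under the probability measure $\mu_{\{\ell\}}$, the groups of rank at least $r$ have total mass $O(\ell^{-r(r+1)/2})$ \cite[Corollary 9.4]{Wood}. For large $r$ this is less than $(c/r)^r$, which rules out convergence to $\mu_{\{\ell\}}$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:geometry}} \label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:geometry}]
(1) Write $m(\theta)$ for the measure in question. A cap meets the great circle through $x$ and $y$ in an arc, which may be empty or the whole circle. If the pair is rotated uniformly along this circle, then exactly one of its points lands in the arc with probability at most $\theta/\pi$. Averaging over the center of the cap gives $m(\theta) \leq \theta/\pi$.

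For the lower bound, let $k = \lceil \pi/(2\theta) \rceil \geq 2$. Two orthogonal points can be joined by $k$ steps of angle exactly $\theta$: take $k - 2$ steps along the geodesic, and finish with two sides of an isosceles triangle. The triangle inequality for symmetric differences gives $m(\theta) \geq m(\pi/2)/k$. The number $m(\pi/2)$ is positive for each $d$. It tends to $2p(1-p)$ as $d \to \infty$, since two coordinates of $\sqrt{d}X$ converge to independent standard Gaussians. Hence $m(\theta) \geq c\theta$.

(2) By rotation invariance and Fubini's theorem, $\nu(D_X) = \int m(\angle(x,y)) \, d\nu$. We always have $\angle(x,y) \leq 2\rho$. With probability $1/2$ we have $\ip{u}{u'} \leq 0$, and then $\angle(x,y) \geq |x - y| \geq \sqrt{2} \sin\rho$. Now apply (1).

(3) Chebyshev's inequality gives $|\tau| \leq C/\sqrt{d}$. Put $a = \ip{z}{X} - \tau$. Then
\[ \ip{x}{X} - \tau = a \cos\rho - \tau(1 - \cos\rho) + \ip{u}{X} \sin\rho, \]
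and likewise for $y$ and $u'$. On $D_X$, one of these two numbers is negative and the other is not. Therefore
\[ |a| \leq 2\rho \big( |\tau| + \max(|\ip{u}{X}|, |\ip{u'}{X}|) \big). \]
Given $z$, the standard bound for spherical caps shows that $|\ip{u}{X}| \geq s$ with probability at most $2e^{-(d-1)s^2/2}$. It follows that $\nu(D_X \mid z) \leq C \exp(-cda^2/\rho^2)$. Put $a' = \ip{z}{X'} - \tau$. Taking the geometric mean of the bounds for $X$ and $X'$, we get
\begin{equation} \label{eq:twocaps}
\nu(D_X \cap D_{X'} \mid z) \leq C \exp\big( -cd(a^2 + a'^2)/\rho^2 \big).
\end{equation}
The projection of $z$ onto a fixed plane has density $\frac{d-2}{2\pi}(1 - |w|^2)^{(d-4)/2}$ on the unit disc. Since $d \geq 4$, this is at most $d$. So $(a,a')$ has density at most $d/\sin\angle(X,X')$. Integrating \eqref{eq:twocaps} against this bound proves (3).

(4) The angle between $X$ and a uniform point has density proportional to $\sin^{d-2}\theta$ on $[0,\pi]$. The integral therefore equals
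\[ \int_0^\pi \sin^{d - 9/2}\theta \, d\theta \Big/ \int_0^\pi \sin^{d-2}\theta \, d\theta. \]
This ratio is finite for every $d \geq 4$, and it tends to $1$ as $d \to \infty$.
\end{proof}

\end{document}
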